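\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,booktabs,tikz}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\Gcis}{\mathcal{G}^{cis}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{On complete intersection toric ideals of signed graphs:\\ a short proof of the Huh--Kim--Park classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \textit{sign} $\tau$ of a graph $G$ labels each vertex-edge incidence by $1$ or $-1$, and the resulting incidence matrix defines a toric ideal $I_{(G,\tau)}$. Huh, Kim and Park determined the graphs for which all of these ideals are complete intersections. We give a short proof of their theorem that uses only textbook facts from commutative algebra. Every graph outside their list is excluded by the same ring, the one defined by the $2\times2$ minors of a generic $2\times3$ matrix. The graphs on the list are handled by deleting one edge at a time. The proof also shows that the list is unchanged if `complete intersection' is weakened to `Gorenstein'.
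\end{abstract}

\noindent\textbf{Keywords} Signed graph; Toric ideal; Complete intersection; Gorenstein ring

\smallskip
\noindent\textbf{MSC2020} 14M25, 05C22, 13H10

\section{Introduction}

All graphs in this paper are finite and simple, $K$ is an arbitrary field, and $[n]=\{1,\ldots,n\}$. An integer vector is written as $\bb=\bb^+-\bb^-$, where $\bb^+$ and $\bb^-$ are nonnegative and have disjoint supports. We put $B_{\bb}=x^{\bb^+}-x^{\bb^-}$.

The \textit{toric ideal} of an integer matrix $A$ is generated by the binomials $B_{\bb}$ with $A\bb=\mathbf 0$, in the polynomial ring over $K$ with one variable for each column. Its height is the rank of the lattice of these vectors $\bb$ (see \cite[Chapter~4]{S}). It is a (binomial) \textit{complete intersection} if that many binomials suffice to generate it.

For incidence matrices of graphs, this property was studied by Tatakis and Thoma \cite{TT} and by Bermejo, Garc\'ia-Marco and Reyes \cite{BGR}, and the latter paper gives a recognition algorithm. Gitler, Reyes and Vega \cite{GRV} showed that the graphs all of whose orientations have the property are the clique sums of cycles and complete graphs.

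Signed graphs include both settings. A \textit{sign} $\tau$ of a graph $G$ assigns a number $\tau(e,v)\in\{1,-1\}$ to each edge $e$ and each endpoint $v$ of $e$, and the pair $(G,\tau)$ is a \textit{signed graph} (often called a bidirected graph). Its incidence matrix has $(v,e)$-entry $\tau(e,v)$ if $v\in e$, and $0$ otherwise. The toric ideal $I_{(G,\tau)}$ of this matrix is the kernel of
\[
K[x_e\mid e\in E(G)]\longrightarrow K[t_v^{\pm1}\mid v\in V(G)],\qquad
x_e\longmapsto t_u^{\tau(e,u)}t_v^{\tau(e,v)}\quad(e=uv),
\]
and we denote the image of this map by $R_{(G,\tau)}$. As in \cite{HKP}, $\Gcis$ is the class of graphs whose connected components have complete intersection toric ideals under all signs.

Huh, Kim and Park \cite{HKP} listed the members of $\Gcis$, see Theorem~\ref{thm:main}. To exclude the other graphs, they use the classification of \cite{GRV} and several structure theorems of \cite{BGR,TT}, and they apply the algorithm of \cite{BGR} to nine graphs. For the converse, they characterize the primitive binomials of $I_{(G,\tau)}$ and enumerate them for each graph and sign pattern in turn.

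We prove the classification without any of these tools. In particular, the characterization of primitive binomials is neither used nor reproved. Our starting point is that, for a suitable sign, contracting connected subgraphs amounts to localizing $R_{(G,\tau)}$. Three kinds of contraction lead to one and the same non-Gorenstein ring. Up to pendant trees, a connected graph that avoids them and has more than one cycle is spanned by two cycles and a shortest path between them, and the list can be read off from this. For the converse, we find an edge whose deletion removes exactly one generator.

Some ingredients have earlier sources. The sign that we use on $K_4$ and the step of discarding an even-signed cycle glued along a clique come from \cite[Observation~3.8 and Proposition~3.6]{HKP}. Ruling out complete intersections by passing to a smaller local model is also the method of Jo\'o \cite{J} for quivers. Lemma~\ref{lem:remove} is a variant of the standard argument behind gluing and dominating matrices \cite{FS,FMS}, and Claim~\ref{claim:outer} includes the classical description of outerplanar blocks \cite{CH}.

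\section{Preliminaries}

This section fixes terminology, states the algebraic facts that we quote, and records the basic properties of flows.

\subsection{Basic notions for graphs}

A \textit{nonedge block} of a graph is a maximal $2$-connected subgraph. To \textit{glue} a cycle to an edge $uv$ is to add a $(u,v)$-path of length at least two whose internal vertices are new. Two chords of a cycle \textit{cross} if their four endpoints are distinct and alternate along the cycle. A \textit{connected partition} of $G$ is a partition of $V(G)$ into nonempty parts, each inducing a connected subgraph. Two parts are \textit{adjacent} if an edge joins them. We identify paths and cycles with their edge sets when convenient, and write $\sd$ for symmetric difference.

\subsection{Gorenstein rings}

For algebraically independent elements $y_1,y_2,y_3,w$, let
\[
\Sigma=K[y_1,y_2,y_3,wy_1,wy_2,wy_3].
\]
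This is the ring defined by the $2\times2$ minors of a generic $2\times3$ matrix.

\begin{theorem}[{\cite[Sections~3.1 and~7.3]{BH}}]\label{thm:facts}
The following hold:
\begin{itemize}
\item[\rm(i)] The quotient of a polynomial ring over $K$ by an ideal of height $h$ with $h$ generators is Gorenstein.
\item[\rm(ii)] Localizations of a Gorenstein ring, and its quotients by regular sequences, are Gorenstein.
\item[\rm(iii)] $\Sigma$ is not Gorenstein.
\end{itemize}
\end{theorem}

Part (iii) is quickly checked: $\Sigma$ has dimension four, and its quotient by $y_3$, $wy_1$, $y_1-wy_2$ and $y_2-wy_3$ is $K[y_1,y_2]/(y_1,y_2)^2$, whose socle has dimension two.

\subsection{Even-signed cycles and their flows}

A \textit{flow} of $(G,\tau)$ is an integer vector $\bb=(b_e)_{e\in E(G)}$ with $\sum_{e\ni v}\tau(e,v)b_e=0$ at each vertex $v$. Thus $I_{(G,\tau)}$ is generated by the binomials of the flows, and its height is the rank $r(G,\tau)$ of the lattice of flows. For a set $Y$ of edges, let
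\[
\mu(Y)=\prod_{e=uv\in Y}\bigl(-\tau(e,u)\tau(e,v)\bigr),\qquad\text{so that}\qquad \mu(Y\sd Y')=\mu(Y)\mu(Y').
\]
A cycle $Z$ is \textit{even-signed} if $\mu(Z)=1$ and \textit{odd-signed} otherwise. The next facts are well known (compare \cite{Z,HKP}).

\begin{observation}\label{obs}
For a connected signed graph $(G,\tau)$, the following hold:
\begin{itemize}
\item[\rm(i)] Flows vanish on pendant edges. If a flow $\bb$ vanishes on all edges at a vertex except possibly two of them, $f$ and $f'$, then $|b_f|=|b_{f'}|$.
\item[\rm(ii)] An odd-signed cycle supports no nonzero flow. An even-signed cycle $Z$ has a flow $\bz$, unique up to sign, that is $\pm1$ on $Z$ and $0$ elsewhere. We call it the flow of $Z$.
\item[\rm(iii)] If some cycle is odd-signed, then $r(G,\tau)=|E(G)|-|V(G)|$.
\item[\rm(iv)] If $r(G,\tau)\le1$, then $I_{(G,\tau)}$ is a complete intersection.
\end{itemize}
\end{observation}

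\begin{proof}
Part (i) is the flow condition at the vertex $v$ in question, which in the second case reads $b_{f'}=-\tau(f,v)\tau(f',v)b_f$. Around a cycle $Z$ these factors multiply to $\mu(Z)$, which gives (ii). For (iii), extend the cycle to a connected spanning subgraph with $|V(G)|$ edges. By (i) and (ii) it supports no nonzero flow, so the incidence matrix has rank $|V(G)|$. Finally, (iv) holds because $B_{\bb}$ divides $B_{k\bb}$ for every integer $k$.
\end{proof}

\section{The main results}

Consider the following five families of $2$-connected graphs, where glued cycles may have any length (see Figure~\ref{fig}):
\begin{itemize}
\item[(G1)] a cycle;
\item[(G2)] a cycle with another cycle glued to one of its edges;
\item[(G3)] a triangle with a cycle glued to each of two of its edges;
\item[(G4)] a $4$-cycle with a cycle glued to each of two opposite edges;
\item[(G5)] a graph (G4) together with one diagonal of that $4$-cycle.
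\end{itemize}

\begin{definition}
A connected graph is \textit{listed} if it satisfies one of the following:
\begin{itemize}
\item[(L0)] It is a tree.
\item[(L1)] It has a single nonedge block, which is one of (G1)--(G5).
\item[(L2)] It has precisely two nonedge blocks, each (G1) or (G2). In every block (G2), the vertex nearest to the other nonedge block has degree two in its own block and lies on a triangle of it.
\end{itemize}
\end{definition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85,v/.style={circle,fill,inner sep=1.3pt}]
\begin{scope}
\node[v,label=above:{$p$}] (a) at (0,1) {};
\node[v,label=above:{$p'$}] (b) at (1.2,1) {};
\node[v,label=below:{$q=q'$}] (c) at (0.6,0) {};
\draw (a)--(b)--(c)--(a);
\draw[dashed] (a) .. controls (-1.2,0.8) and (-0.6,-0.2) .. (c);
\draw[dashed] (b) .. controls (2.4,0.8) and (1.8,-0.2) .. (c);
\node at (0.6,-1.2) {(G3)};
\end{scope}
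\begin{scope}[xshift=3.8cm]
\node[v,label=above:{$p$}] (a) at (0,1) {};
\node[v,label=above:{$p'$}] (b) at (1.2,1) {};
\node[v,label=below:{$q'$}] (c) at (1.2,0) {};
\node[v,label=below:{$q$}] (d) at (0,0) {};
\draw (a)--(b)--(c)--(d)--(a);
\draw[dashed] (a) .. controls (-1.1,1.2) and (-1.1,-0.2) .. (d);
\draw[dashed] (b) .. controls (2.3,1.2) and (2.3,-0.2) .. (c);
\node at (0.6,-1.2) {(G4)};
\end{scope}
\begin{scope}[xshift=7.6cm]
\node[v,label=above:{$p$}] (a) at (0,1) {};
\node[v,label=above:{$p'$}] (b) at (1.2,1) {};
\node[v,label=below:{$q'$}] (c) at (1.2,0) {};
\node[v,label=below:{$q$}] (d) at (0,0) {};
\draw (a)--(b)--(c)--(d)--(a);
\draw (d)--(b);
\draw[dashed] (a) .. controls (-1.1,1.2) and (-1.1,-0.2) .. (d);
\draw[dashed] (b) .. controls (2.3,1.2) and (2.3,-0.2) .. (c);
\node at (0.6,-1.2) {(G5)};
\end{scope}
\begin{scope}[xshift=11.4cm]
\node[v,label=above:{$p$}] (a) at (0,1) {};
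\node[v,label=below:{$q$}] (d) at (0,0) {};
\node[v,label=above:{$v$}] (m) at (0.8,0.5) {};
\node[v] (n) at (1.8,0.5) {};
\node[v] (b) at (2.6,1) {};
\node[v] (c) at (2.6,0) {};
\draw (a)--(m)--(d)--(a);
\draw (b)--(n)--(c)--(b);
\draw[dotted,thick] (m)--(n);
\draw[dashed] (a) .. controls (-1.1,1.2) and (-1.1,-0.2) .. (d);
\draw[dashed] (b) .. controls (3.7,1.2) and (3.7,-0.2) .. (c);
\node at (1.3,-1.2) {(L2)};
\end{scope}
\end{tikzpicture}
\caption{Some listed graphs. Dashed paths have length at least two; the dotted path may have length zero.}\label{fig}
\end{figure}

\begin{theorem}[{Huh, Kim and Park \cite[Theorems~3.9 and~3.10]{HKP}}]\label{thm:main}
A graph belongs to $\Gcis$ if and only if all of its connected components are listed. In particular, the $2$-connected members of $\Gcis$ with at least three vertices are {\rm(G1)--(G5)}.
\end{theorem}

Our proof passes through a description by forbidden contractions.

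\begin{definition}
A connected partition is \textit{bad} if it has one of the following forms:
\begin{itemize}
\item[(P1)] It has four parts $V_0,\ldots,V_3$, and any two are adjacent.
\item[(P2)] It has five parts $V_0,\ldots,V_4$, and the adjacent pairs are exactly $\{V_0,V_j\}$ and $\{V_4,V_j\}$ for $j\in[3]$.
\item[(P3)] It has four parts $V_0,\ldots,V_3$, where $V_1,V_2,V_3$ are pairwise nonadjacent and each of them is joined to $V_0$ by at least two edges.
\end{itemize}
\end{definition}

Membership in $\Gcis$ is defined componentwise, so Theorem~\ref{thm:main} is contained in the following.

\begin{theorem}\label{thm:equiv}
For a connected graph $G$, the following are equivalent:
\begin{itemize}
\item[\rm(a)] $G\in\Gcis$.
\item[\rm(b)] $R_{(G,\tau)}$ is Gorenstein for every sign $\tau$.
\item[\rm(c)] $G$ has no bad partition.
\item[\rm(d)] $G$ is listed.
\end{itemize}
\end{theorem}

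By (b), the class $\Gcis$ also stays the same if generators other than binomials are allowed.

\section{Contraction and deletion in a signed graph}

We need one lemma for each direction of Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:contract}
Let $V_0,\ldots,V_k$ be a connected partition of $G$, and let $\tau$ give opposite values to the two incidences of each edge inside a part. Choose $v_i\in V_i$ and put $t_i=t_{v_i}$. Let $D$ be the $K$-algebra generated by the monomials
\begin{equation}\label{eq:monomial}
t_i^{\tau(e,u)}t_j^{\tau(e,v)}\qquad(e=uv\in E(G),\ u\in V_i,\ v\in V_j,\ i\ne j).
\end{equation}
If $R_{(G,\tau)}$ is Gorenstein, then so is $D$.
\end{lemma}

\begin{proof}
An edge $uv$ inside a part has monomial $(t_u/t_v)^{\pm1}$. Since the parts are connected, these monomials generate the same multiplicative group as the elements $\xi_v=t_v/t_i$, where $0\le i\le k$ and $v\in V_i\setminus\{v_i\}$. The monomial of any other edge equals \eqref{eq:monomial} up to a factor from this group. Hence inverting the monomials of the edges inside the parts turns $R_{(G,\tau)}$ into $D[\xi_v^{\pm1}]$. This is a Laurent polynomial ring over $D$, because the $\xi_v$ are algebraically independent over $K(t_0,\ldots,t_k)$. Its quotient by the regular sequence $(\xi_v-1)_v$ is $D$, so Theorem~\ref{thm:facts}(ii) applies.
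\end{proof}

A flow $\bb$ \textit{opposes} a flow $\bz$ at an edge $f$ if $b_fz_f<0$. We call an edge $e$ \textit{removable} if it lies on an even-signed cycle whose flow $\bz$ has the following property:
\begin{itemize}
\item[$(*)$] For each flow $\bb$ with $b_e=0$, the flow $\bz$ is constant on the set of edges at which $\bb$ opposes it.
\end{itemize}
In particular, $(*)$ holds if each such $\bb$ opposes $\bz$ at no more than one edge.

\begin{lemma}\label{lem:remove}
If $e$ is removable and $I_{(G-e,\tau)}$ is a complete intersection, then so is $I_{(G,\tau)}$.
\end{lemma}

\begin{proof}
Since $z_e=\pm1$, every flow is uniquely of the form $\bb+k\bz$, where $k\in\mathbb Z$ and $\bb$ is a flow with $b_e=0$. So $r(G,\tau)=r(G-e,\tau)+1$, and it suffices to show that $I_{(G,\tau)}$ is the ideal $J$ generated by $I_{(G-e,\tau)}$ and $B_{\bz}$.

We prove by induction on $|k|$ that $x^\alpha-x^\beta\in J$ for all nonnegative integer vectors $\alpha,\beta$ with $\alpha-\beta=\bb+k\bz$. If $k=0$, this binomial is a multiple of $B_{\bb}\in I_{(G-e,\tau)}$. Otherwise, exchanging $\alpha$ and $\beta$ if necessary, assume $k>0$. By $(*)$, one of the following holds.
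\begin{itemize}
\item We have $b_f\ge0$ whenever $z_f=1$. Then $\alpha_f\ge b_f+k\ge1$ at these edges, so $x^{\bz^+}$ divides $x^\alpha$ and $x^\alpha\equiv x^{\alpha-\bz}$ modulo $B_{\bz}$.
\item We have $b_f\le0$ whenever $z_f=-1$. Then $\beta_f\ge k-b_f\ge1$ at these edges, so $x^{\bz^-}$ divides $x^\beta$ and $x^\beta\equiv x^{\beta+\bz}$ modulo $B_{\bz}$.
\end{itemize}
Either replacement lowers $k$ by one.
\end{proof}

\section{Proofs of the main results}

We prove Theorem~\ref{thm:equiv}. The implication (a)$\Rightarrow$(b) is Theorem~\ref{thm:facts}(i).

\subsection{Proof that (b) implies (c)}

Suppose that $G$ has a bad partition. Sign the edges inside the parts as in Lemma~\ref{lem:contract}. For each edge between $V_i$ and $V_j$, we are free to make \eqref{eq:monomial} any of the four monomials $t_i^{\pm1}t_j^{\pm1}$. For each $j\in[3]$, we choose as follows.
\begin{center}
\begin{tabular}{cccll}
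\toprule
 & $y_j$ & $w$ & Edges given $y_j$ & Edges given $wy_j$\\
\midrule
(P1) & $t_0/t_j$ & $t_1t_2t_3/t_0$ & all between $V_0$ and $V_j$ & all between the other two parts\\
(P2) & $t_0t_j$ & $t_4/t_0$ & all between $V_0$ and $V_j$ & all between $V_4$ and $V_j$\\
(P3) & $t_j/t_0$ & $t_0^2$ & one between $V_0$ and $V_j$ & the others between $V_0$ and $V_j$\\
\bottomrule
\end{tabular}
\end{center}
In each row the exponent vectors of $y_1,y_2,y_3,w$ are linearly independent, so $D\cong\Sigma$. By Lemma~\ref{lem:contract} and Theorem~\ref{thm:facts}(iii), $R_{(G,\tau)}$ is not Gorenstein.\qed

\subsection{Proof that (c) implies (d)}\label{sec:structure}

Suppose that $G$ has no bad partition. If $v$ is a pendant vertex, then $G-v$ has none either, since $v$ could be added to the part containing its neighbor. Also, $G$ is listed if and only if $G-v$ is. As single vertices and cycles are listed, we may assume that $G$ has minimum degree at least two and is not a cycle.

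\begin{claim}\label{claim:outer}
Every nonedge block of $G$ has a Hamiltonian cycle in which no two chords cross.
\end{claim}

\begin{proof}
Since $G$ is connected, the branch sets of a minor can be enlarged to a connected partition. So a $K_4$ minor gives (P1). Consider a partition coming from a $K_{2,3}$ minor, with sides $\{V_0,V_4\}$ and $\{V_1,V_2,V_3\}$. If two parts of the second side are adjacent, say $V_1$ and $V_2$, then merging $V_0$ and $V_3$ gives (P1). If not, then either the partition is (P2), or $V_0$ and $V_4$ are adjacent and merging them gives (P3). Thus $G$ has neither minor.

Let $H$ be a longest cycle of a nonedge block $F$. If $H$ misses a vertex of $F$, then by $2$-connectedness two vertices of $H$ are joined by a path whose interior is nonempty and avoids $H$. This gives a longer cycle if they are consecutive on $H$, and a subdivision of $K_{2,3}$ otherwise. So $H$ is Hamiltonian. Two crossing chords would give a subdivision of $K_4$.
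\end{proof}

The \textit{base} of a cycle is the set of its vertices that have degree at least three in $G$. A cycle is an \textit{end} of $G$ if its base is one vertex or two consecutive vertices.

\begin{claim}\label{claim:ends}
$G$ has two distinct ends.
\end{claim}

\begin{proof}
Let $F$ be a nonedge block, with $H$ as in Claim~\ref{claim:outer}. Call a subpath of $H$ an \textit{arc} if a chord joins its endpoints, so that each chord splits $H$ into two arcs. Since chords do not cross, no chord meets an internal vertex of a minimal arc. Hence, if an arc has no cut vertex of $G$ in its interior, then a minimal arc inside it forms an end with its chord.

If $G$ is $2$-connected, then $H$ has a chord, and its two arcs give two ends. Otherwise, $G$ has two blocks that contain only one cut vertex each, and they are nonedge blocks by the degree assumption. Each of them contains an end: either the block is a cycle, or it has a chord, and one of the two arcs of this chord does not have the cut vertex in its interior.
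\end{proof}

Let $C$ and $C'$ be distinct ends with bases $S$ and $S'$, and put $U=V(C)\setminus S$ and $U'=V(C')\setminus S'$. Then $U$ and $U'$ are the vertex sets of two different components of the subgraph induced by the vertices of degree two, so they are disjoint and nonadjacent. Their neighborhoods $S$ and $S'$ are cliques, so $M=G-(U\cup U')$ is connected. Let $P:v_0v_1\cdots v_k$ be a shortest path in $M$ from $S$ to $S'$.

\begin{claim}\label{claim:span}
$V(M)=S\cup V(P)\cup S'$.
\end{claim}

\begin{proof}
The set $X=S\cup V(P)\cup S'$ induces a connected subgraph. If $X\ne V(M)$, let $c$ be a vertex at maximum distance from $X$ in $M$. Shortest paths to $X$ from the other vertices avoid $c$, so $M-c$ is connected. The vertex $c$ has at least two neighbors, and none is in $U\cup U'$. Thus $V(M)\setminus\{c\}$, $U$, $U'$, $\{c\}$ is a partition (P3), a contradiction.
\end{proof}

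It remains to read off $G$ from the length $k$ of $P$.

\smallskip
\noindent\textbf{($k\ge2$)} Since $P$ is shortest, an edge outside $C\cup P\cup C'$ must join $v_1$ to $S\setminus\{v_0\}$, or $v_{k-1}$ to $S'\setminus\{v_k\}$. Such an edge completes a triangle on $S$ with apex $v_1$, or on $S'$ with apex $v_{k-1}$. So $G$ satisfies (L2).

\smallskip
\noindent\textbf{($k=1$)} Here $G$ consists of the disjoint cycles $C,C'$ and some edges between $S$ and $S'$. There are at most three such edges, since $G$ has no $K_4$ minor. One edge or two adjacent edges give (L2), two disjoint edges give (G4), and three edges give (G5).

\smallskip
\noindent\textbf{($k=0$)} Here $C$ and $C'$ meet in a vertex or an edge. If $G=C\cup C'$, we get (L2) or (G2). Otherwise $S=\{p,q\}$, $S'=\{p',q\}$, and the only further edge is $pp'$, which gives (G3).\qed

\subsection{Proof that (d) implies (a)}

Let $G$ be listed and let $\tau$ be any sign. We show by induction on $|E(G)|$ that $I_{(G,\tau)}$ is a complete intersection. Deleting a pendant vertex does not change the flows, and Observation~\ref{obs}(iv) covers single vertices and cycles. So we may assume that $G$ is one of (G2)--(G5), or consists of two blocks as in (L2) joined by a path, possibly of length zero.

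Then $G$ has two ends $C$ and $C'$, in the sense of Subsection~\ref{sec:structure}. They are the two constituent cycles of (G2) and the two glued cycles of (G3)--(G5). In (L2), each block (G1) is an end, and each block (G2) becomes one when its cut vertex is deleted.

Deleting an edge of an end leaves a listed graph. Indeed, apart from pendant paths, the block concerned changes from (G5) to (G3), from (G4) or (G3) to (G2), or from (G2) to (G1), or it is (G1) and becomes a path. By Lemma~\ref{lem:remove}, it therefore suffices to find a removable edge on an end. By Observation~\ref{obs}(i), a flow that vanishes on one edge of a path whose internal vertices have degree two vanishes on the whole path.

Suppose first that an end is even-signed, and take an edge $e$ of it at a vertex of degree two. A flow vanishing at $e$ vanishes on this end, except possibly on the edge inside its base. So $e$ is removable.

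Now let both ends be odd-signed, so that $r:=r(G,\tau)=|E(G)|-|V(G)|$. If $G$ is (G2) or has two blocks (G1), then $r=1$ and Observation~\ref{obs}(iv) applies. Two cases remain. In both, we use that an end with base $\{p,q\}$ consists of two $(p,q)$-paths, its \textit{sides}, on which $\mu$ takes opposite values.

\smallskip
\noindent\textbf{(Case 1)} Suppose that $G$ satisfies (L2) and has a block (G2). Say that the block consists of $C$ and the edges $f=vp$ and $f'=vq$, which are the only edges leaving $C$. One side of $C$ forms an even-signed cycle with $f$ and $f'$. Let $\bz$ be the flow of this cycle, and let $e$ be an edge of that side.

A flow $\bb$ with $b_e=0$ vanishes on that side, so it can oppose $\bz$ only at $f$ and $f'$. Applying Observation~\ref{obs}(i) along the other side gives $|b_f|=|b_{f'}|$. If $\bb$ opposed $\bz$ at both edges, then $\bb+|b_f|\bz$ would vanish at $f$ and $f'$ but not at $e$. Its restriction to $C$ would be a nonzero flow on an odd-signed cycle, which is impossible. So $e$ is removable.

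\smallskip
\noindent\textbf{(Case 2)} Suppose that $G$ is (G3), (G4) or (G5), so that $r$ is $2$, $2$ or $3$. Label $G$ as in Figure~\ref{fig}, where $C$ and $C'$ have bases $\{p,q\}$ and $\{p',q'\}$. Call the edges outside $C\cup C'$ \textit{links}. They are $pp'$ in (G3); $pp',qq'$ in (G4); and $pp',qq',qp'$ in (G5). Choosing sides with the appropriate value of $\mu$, we obtain even-signed cycles $Z_1,\ldots,Z_r$ as follows.
\begin{itemize}
\item In (G3) and (G4), $Z_1$ consists of the links and one side of each end, and $Z_2=Z_1\sd C\sd C'$.
\item In (G5), $Z_1$ consists of $pp'$, $qp'$ and a side of $C$, and $Z_2$ consists of $qp'$, $qq'$ and a side of $C'$. The cycle $Z_3=Z_1\sd Z_2\sd C\sd C'$ consists of $pp'$, $qq'$ and the two remaining sides.
\end{itemize}
Each $Z_i$ contains a side, and each side lies in exactly one $Z_i$. Hence their flows $\bz_1,\ldots,\bz_r$ are linearly independent, and every flow is a rational combination of them. If a flow vanishes at an edge $e$ of a side contained in $Z_i$, then its coefficient of $\bz_i$ is zero, so it can oppose $\bz_i$ only at links. Thus $e$ is removable provided that $\bz_i$ is constant on the links of $Z_i$.

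In (G3) this is automatic, as there is one link. In (G4) and (G5) there are $r$ links, and no nonzero flow vanishes on all of them, because $C$ and $C'$ are disjoint and odd-signed. So the $r\times r$ matrix whose $i$th row lists the values of $\bz_i$ on the links is nonsingular, and some row has nonzero sum. This row has exactly two nonzero entries, each $\pm1$, and so they are equal. This gives a removable edge, and completes the proofs of Theorems~\ref{thm:equiv} and~\ref{thm:main}.\qed

\end{document}
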